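\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem*{teoppal}{Theorem \ref{Main}}
\newtheorem{preg}[lema]{Question}
\newtheorem{coro}[lema]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Bing's question on cylinders over plane continua]{An answer to Bing's question on the fixed point property for cylinders over plane continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a one-dimensional plane continuum $X$ with the fixed point property such that $X\times[0,1]$ admits a self-map without fixed points. This answers Question 10 of R.H. Bing's 1969 article ``The elusive fixed point property''.
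\end{abstract}

\subjclass[2020]{54H25, 54F15, 55M20}
\keywords{Fixed point property, plane continua, products, Cook continua.}

\maketitle

\section{Introduction}

Much of the work on the fixed point property since 1969 has been guided by the twelve questions in R.H. Bing's survey \cite{Bing}. Eight of them had been answered when Hagopian reviewed the list \cite{Hagopian}. Barmak and Sadofschi Costa \cite{BS} then obtained partial results on Question 1, and Sadofschi Costa \cite{SC} settled Questions 1 and 8. As far as we know, the two that remain are the plane fixed point problem and Question 10. The purpose of this paper is to answer the latter.

A \textit{continuum} is a nonempty compact connected metric space. A space has the \textit{fixed point property} if each of its continuous self-maps fixes some point. We write $I=[0,1]$ and call $X\times I$ the \textit{cylinder} over $X$. Knill \cite{Knill} found a two-dimensional continuum in $\R^3$ which has the fixed point property while its cylinder does not, and Lopez \cite{Lopez} found a polyhedron with the same behavior. Bing asked whether this can happen in the plane.

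\begin{preg}[Bing's Question 10]\label{Bing10}
If a plane continuum $X$ has the fixed point property, does $X\times I$ have the fixed point property?
\end{preg}

Ma\'nka \cite{Manka} gave the following partial answer. A \textit{$\lambda$-dendroid} is a hereditarily decomposable and hereditarily unicoherent continuum.

\begin{teo}[Ma\'nka]
The cylinder over a planar $\lambda$-dendroid has the fixed point property.
\end{teo}

Two neighboring questions of Bing are known to have negative answers. Sobolewski \cite{Sobolewski} answered the analogue of Question \ref{Bing10} for one-dimensional continua which are not required to be planar. Hagopian and Prajs \cite{HP} constructed a plane continuum which loses the fixed point property when a disk is attached along an arc. Our main result is that the answer to Question \ref{Bing10} is also negative.

\begin{teoppal}
There is a one-dimensional plane continuum $X$ with the fixed point property such that $X\times I$ does not have the fixed point property.
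\end{teoppal}

It follows that $X\times X$ lacks the fixed point property as well. The continuum $X$ separates the plane, so the example does not decide the plane fixed point problem, which concerns nonseparating continua.

To obtain a fixed-point-free map of $X\times I$ it is enough to find a homotopy $f_t:X\to X$ such that $\{(x,t): f_t(x)=x\}$ splits into two disjoint compact sets, one missing $X\times\{1\}$ and the other missing $X\times\{0\}$. This is the situation that Browder's continuation theorem \cite{Browder} excludes for a cube. In Section \ref{SecGate} we describe a compact plane set $G$, made of countably many arcs, and a class of maps defined on part of $G$. All these maps have fixed points, but the fixed points of a certain homotopy within the class split in this way.

The rest of $X$ is built in Section \ref{SecConstruction}. It consists of a chain of rigid continua winding onto a limit set, and a tree of rigid continua attached to the beginning of the chain. In Section \ref{SecFPP} we show that a self-map of $X$ either is degenerate or shifts the chain by some number $k\geq 0$ of steps. Degenerate maps and maps with $k=0$ have fixed points. For $k\geq 2$ there is a fixed end of the tree, and for $k=1$ there is a fixed point in $G$.

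Spirals have been used in examples of this kind at least since \cite{Knill}. Controlling the self-maps of a space by assembling it from rigid continua is an idea of de Groot \cite{deGroot}, developed with Cook continua by Trnkov\'a (see \cite{PT}). Planar Cook continua are used in this way in \cite{SYZ}.

\section{Preliminaries}\label{Prelim}

All maps are continuous, a \textit{disk} is a homeomorphic image of $I^2$, and we identify $\R^2$ with $\C$. We need three classical facts. For the first two see \cite[Chapter V]{Nadler}, and for the third see \cite{Eilenberg}.

\begin{itemize}
\item (Boundary bumping) Each component of a proper closed subset $A$ of a continuum meets the boundary of $A$. In particular, each point of a nondegenerate continuum lies in arbitrarily small nondegenerate subcontinua.
\item (Sierpi\'nski) A continuum covered by countably many pairwise disjoint closed sets is contained in one of them.
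\item (Eilenberg) Let $A\subseteq \C$ be a compact set whose complement has exactly one bounded component, and suppose this component contains $0$. Then every map $A\to\C-\{0\}$ has the form $\zeta\mapsto \zeta^d e^{\varphi(\zeta)}$, with $d\in\Z$ and $\varphi$ continuous.
\end{itemize}

We also use that a chainable continuum embeds in the plane, has only chainable subcontinua, and has trivial first \v{C}ech cohomology. Thus any map from a chainable continuum to $\C-\{0\}$ has a continuous logarithm.

\begin{defi}
A nondegenerate continuum $M$ is a \textit{Cook continuum} if for every subcontinuum $H\subseteq M$, each map $H\to M$ is either constant or the inclusion.
\end{defi}

A Cook continuum contains no arcs, and its nondegenerate subcontinua are Cook continua. The first example is due to Cook \cite{Cook}. We need the following one, constructed in \cite{Mackowiak} (see also \cite{Krzempek,SYZ}).

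\begin{teo}[Ma\'ckowiak]\label{Mack}
There exists a chainable Cook continuum.
\end{teo}

\begin{lema}\label{NoSeparation}
Let $M$ be a Cook continuum and $B\subseteq M$ a countable closed set. Then $M-B$ is connected and dense in $M$.
\begin{proof}
Nonempty open subsets of $M$ are uncountable by boundary bumping, so $M-B$ is dense. Suppose it is the disjoint union of nonempty open sets $U_1,U_2$, and let $M_i=\overline{U_i}$. Then $M=M_1\cup M_2$, and $M_1\cap M_2$ is a nonempty compact subset of $B$. It therefore has an isolated point $x$.

We claim that the component of $x$ in $M_i$ is nondegenerate. Otherwise $x$ has arbitrarily small clopen neighborhoods in $M_i$. Take one, $O$, which meets $M_1\cap M_2$ only in $x$, and another one, $O'$, which misses some point of $O\cap U_i$. Then $O-O'$ is a nonempty proper clopen subset of $M$, which is impossible.

By the claim and boundary bumping there are nondegenerate continua $H_i\subseteq M_i$ with $H_1\cap H_2=\{x\}$. The retraction $H_1\cup H_2\to H_1$ which sends $H_2$ to $x$ is neither constant nor the inclusion, a contradiction.
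\end{proof}
\end{lema}

\begin{lema}\label{Marks}
Let $M$ be a nondegenerate plane continuum, $D$ a disk and $B\subseteq\partial D$ a nonempty countable closed set. Then $D$ contains a copy of $M$ whose intersection with $\partial D$ is $B$.
\begin{proof}
We may assume that $M$ projects onto a nondegenerate interval of the horizontal axis. On this interval the function $u(x)=\max\{y:(x,y)\in M\}$ is upper semicontinuous, so its points of continuity form a dense $G_\delta$, which contains a Cantor set. The set $B$ lies in a Cantor subset of $\partial D$, and any two Cantor sets in a circle are equivalent under a homeomorphism of the circle. Hence there is a compact set $B'$ of points of continuity of $u$, and a homeomorphism $\R\cup\{\infty\}\to\partial D$ taking $B'$ onto $B$.

The function $\bar u$ equal to $u$ on $B'$ and to $\max u$ elsewhere is lower semicontinuous. By Hahn's insertion theorem there is a continuous $v$ with $u\leq v\leq\bar u$. The map $(x,y)\mapsto (x,\,y-v(x)-\dist(x,B'))$ embeds $M$ in the closed lower half-plane, and its image meets the axis exactly in $B'$. The one-point compactification of this half-plane is a disk, and the homeomorphism above extends to a homeomorphism of this disk onto $D$.
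\end{proof}
\end{lema}

\section{Fixed points that cannot be continued}\label{SecGate}

In this section we construct the part of $X$ which will contain the fixed points of the homotopy. We use the maximum norm on $\R^2$, and we identify $x\in\R$ with $(x,0)$. The same symbol denotes a parametrized arc and its image. Define $\rho:[-1,1]\to[0,\frac12]$, $\mu:[-2,2]\to I$ and $\kappa:[-3,3]\to[-2,2]$ by
$$
\rho(s)=\frac{1-|s|}{2},\qquad \mu(u)=\min\{1,2-|u|\},\qquad
\kappa(u)=\begin{cases}-4-u&\text{if } u\leq -2,\\ u&\text{if } |u|\leq 2,\\ 4-u&\text{if } u\geq 2.\end{cases}
$$
Let $n\geq 2$ and $j\in\{2,3,\ldots\}\cup\{\infty\}$. Put $r=r_n=4^{-n}$ and $\varepsilon=\varepsilon_{n,j}=r_n/j$, with $\varepsilon_{n,\infty}=0$.

Let $J_n:[-2,2]\to\R^2$ be the polygonal arc which passes at times $-2,-1,1,2$ through the vertices
$$(2r,3r),\quad (1,3r),\quad (1,5r),\quad (2r,5r).$$
For finite $j$, the points of the half-plane $x\leq 1$ at distance $\varepsilon$ from $J_n$ form a polygonal arc $C_{n,j}$ with vertices
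\begin{gather*}
(1,3r-\varepsilon),\quad (2r-\varepsilon,3r-\varepsilon),\quad (2r-\varepsilon,3r+\varepsilon),\quad (1-\varepsilon,3r+\varepsilon),\\
(1-\varepsilon,5r-\varepsilon),\quad (2r-\varepsilon,5r-\varepsilon),\quad (2r-\varepsilon,5r+\varepsilon),\quad (1,5r+\varepsilon).
\end{gather*}
We parametrize it by $[-3,3]$, so that it passes through these vertices at times $-3$, $-2-\varepsilon$, $-2+\varepsilon$, $-1$, $1$, $2-\varepsilon$, $2+\varepsilon$, $3$. Both parametrizations are linear on each edge. Then
\begin{equation}\label{Estimates}
\|J_n(u)-\mu(u)\|\leq 5r_n,\qquad \|C_{n,j}(u)-J_n(\kappa(u))\|\leq 2\varepsilon_{n,j}.
\end{equation}
We call $J_n$ and $C_{n,j}$ the \textit{upper arcs}. The \textit{lower arcs} are
$$S_{n,j}(s)=\Big(\big(\tfrac12+\varepsilon\big)(1-|s|),\ -4r-(r+\varepsilon)s\Big),$$
where $s$ ranges over $[-1,1]$ if $j=\infty$, over $[-1,\frac12]$ if $j$ is odd, and over $[\frac12,1]$ if $j$ is even. We abbreviate $S_n=S_{n,\infty}$. We have
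\begin{equation}\label{Estimates2}
\|S_{n,j}(s)-\rho(s)\|\leq 6r_n,\qquad \|S_{n,j}(s)-S_n(s)\|\leq\varepsilon_{n,j}.
\end{equation}

The upper and lower arcs are pairwise disjoint. Let $G$ be their union together with $[0,1]$, and let $G^-$ be the union of the lower arcs and $[0,\frac12]$. Both sets are compact and lie in $[0,1]\times[-1,1]$. The lower arcs are dense in $G^-$.

\begin{defi}
A map $g:G^-\to G$ is \textit{admissible} if $g(S_n)\subseteq J_n$ and $g(S_{n,j})\subseteq C_{n,j}$ for all $n$ and all finite $j$, and $g(0,-y)=(1,y)$ whenever $(0,-y)\in G^-$.
\end{defi}

\begin{prop}\label{GateFixed}
Every admissible map has a fixed point.
\begin{proof}
Let $g$ be admissible. Fix $n$, and let $h=J_n^{-1}gS_n$ and $h_j=C_{n,j}^{-1}gS_{n,j}$. Then $h_j(-1)=-3$ for odd $j$, and $h_j(1)=3$ for even $j$. By (\ref{Estimates}), (\ref{Estimates2}) and the uniform continuity of $g$ and $J_n^{-1}$, the maximum of $|\kappa h_j-h|$ on the domain of $h_j$ tends to $0$ as $j\to\infty$.

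Suppose that $h$ omits the values $\pm 2$. Then so does $h_j$ for large $j$. For large odd $j$ the image of $h_j$ is therefore contained in $[-3,-2)$, so $\kappa h_j(\frac12)\leq -1$. For large even $j$ it is contained in $(2,3]$, so $\kappa h_j(\frac12)\geq 1$. This is impossible, since $\kappa h_j(\frac12)\to h(\frac12)$.

Thus for each $n$ there is $s_n$ such that $g(S_n(s_n))$ is an endpoint of $J_n$. If $s$ is a limit point of the $s_n$, then $g(\rho(s))=0$. By continuity $g$ maps $[0,\frac12]$ into $[0,1]$, and $g(0)=1$. Hence $g$ has a fixed point in $[0,\rho(s)]$.
\end{proof}
\end{prop}

The image of $S_n$ is forced to reach an endpoint of $J_n$, but either endpoint will do. The next result exploits this freedom.

\begin{prop}\label{GateHomotopy}
There is a homotopy $g_t:G^-\to G$ of admissible maps with $g_t(\frac12)=1$ for all $t$, such that $\{(x,t):g_t(x)=x\}$ is the union of two disjoint compact sets $F_-\subseteq G^-\times[0,1)$ and $F_+\subseteq G^-\times(0,1]$.
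\begin{proof}
In the square $I^2$, with coordinates $(s,t)$, let $\Lambda_-$ be the closed pentagon with vertices $(0,0)$, $(\frac14,0)$, $(\frac12,\frac34)$, $(\frac12,1)$, $(0,1)$. Let $\sigma_-$ be its side from $(\frac14,0)$ to $(\frac12,\frac34)$. Let $\Lambda_+$ and $\sigma_+$ be the images of $\Lambda_-$ and $\sigma_-$ under $(s,t)\mapsto(1-s,1-t)$. The pentagons are disjoint, so for some $0<\delta<\frac14$ their closed $\delta$-neighborhoods are disjoint. Choose a map $\theta:I^2\to[-1,1]$ equal to $\pm1$ on the neighborhood of $\Lambda_\pm$, and put
$$\eta_\pm=\max\{0,\,1-\dist(\cdot,\sigma_\pm)/\delta\},\qquad h=\theta-\eta_-+\eta_+ .$$
Then $h$ takes values in $[-2,-1]$ on $\Lambda_-$ and in $[1,2]$ on $\Lambda_+$, and it equals $\pm2$ on $\sigma_\pm$. Moreover $h(0,t)=-1$, $h(1,t)=1$ and
\begin{equation}\label{muh}
\mu h=1-\eta_--\eta_+ .
\end{equation}
Extend $h$ to $[-1,1]\times I$ by $h(s,t)=-2+\mu h(-s,t)$ for $s\leq 0$. The extension is continuous, takes values in $[-2,-1]$ for $s\leq 0$, and satisfies $h(-1,t)=-1$. The function $\mu h$ is even in $s$.

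Define $\alpha:[-1,\frac12]\times I\to[-3,3]$ to be $-4-h$ on $([-1,0]\times I)\cup\Lambda_-$, and $h$ on the remaining triangle. Define $\beta:[\frac12,1]\times I\to[-3,3]$ to be $4-h$ on $\Lambda_+$, and $h$ on the remaining triangle. The formulas agree on $\sigma_-$ and $\sigma_+$ respectively, so $\alpha$ and $\beta$ are continuous. On their domains,
$$\kappa\alpha=h,\qquad \kappa\beta=h,\qquad \alpha(-1,t)=-3,\qquad \beta(1,t)=3.$$
Now let
\begin{gather*}
g_t(\rho(s))=\mu h(s,t),\qquad g_t(S_n(s))=J_n(h(s,t)),\\
g_t(S_{n,j}(s))=\begin{cases}C_{n,j}(\alpha(s,t))&\text{if $j$ is odd,}\\ C_{n,j}(\beta(s,t))&\text{if $j$ is even.}\end{cases}
\end{gather*}
The arcs $S_{n,j}$ with $j$ finite are open in $G^-$. Joint continuity at the points of $S_n$ and of $[0,\frac12]$ follows from (\ref{Estimates}) and (\ref{Estimates2}). Each $g_t$ is admissible, and $g_t(\frac12)=\mu h(0,t)=1$.

A fixed point $x$ of $g_t$ must lie in $[0,\frac12]$. By (\ref{muh}), $\eta_-+\eta_+\geq\frac12$ at $(1-2x,t)$. Let $F_\pm$ be the set of pairs $(x,t)$ with $g_t(x)=x$ and $\eta_\pm(1-2x,t)\geq\frac12$. These sets have the required properties, because $\eta_-$ and $\eta_+$ have disjoint supports, $\eta_-$ vanishes for $t=1$, and $\eta_+$ vanishes for $t=0$.
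\end{proof}
\end{prop}

\section{The continuum $X$ and its cylinder}\label{SecConstruction}

We first enlarge $G$ to an unbounded closed set $X'\subseteq\R^2$. Then we compactify $X'$ by winding its end onto a continuum without arcs.

Fix four pairwise disjoint nondegenerate subcontinua $N,K^a,K^b,K^c$ of the continuum of Theorem \ref{Mack}. Consider the countable compact set
$$Q=\{0\}\cup\{3r_n-\varepsilon_{n,j},\ 5r_n+\varepsilon_{n,j}\ :\ n\geq2,\ 2\leq j\leq\infty\}\subseteq[0,\tfrac38].$$
By Lemma \ref{Marks} we can embed $N$ in $I^2$ so that it meets $\partial I^2$ exactly in the points
\begin{gather*}
p^-=(0,\tfrac23),\quad q^-=(0,\tfrac13),\quad m(y)=(\tfrac12-y,0)\ \text{ for } y\in Q,\\
q^+=(1,\tfrac13),\quad p^+=(1,\tfrac23),\quad z=(\tfrac34,1).
\end{gather*}
These are the \textit{marks} of $N$. Likewise, for each letter $\ell\in\{a,b,c\}$ we embed $K^\ell$ in $I^2$ so that it meets $\partial I^2$ in exactly two points, its \textit{first} and \textit{second mark}.

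A \textit{tile} is the image of $N$ under a given homeomorphism of $I^2$ onto a plane disk. A \textit{key of type $\ell$} is obtained from $K^\ell$ in the same way. Tiles and keys are called \textit{pieces}, and they inherit marks. Between two tiles, or two keys of the same type, there is a \textit{canonical} homeomorphism, which preserves the names of the marks. We index the marks of a tile by the subscript of the tile.

\medskip\noindent\textbf{The chain.}
Let $P=[0,\infty)\times\{0\}$. For $j\geq2$ let $N_j=N+(j,0)$. Place a tile $N_1$ in the disk $[1,2]\times I$ and a tile $N_0$ in the disk $([-1,0]\times[-1,2])\cup([0,2]\times[1,2])$, with the following marks.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
 & p^- & q^- & m(y) & q^+ & p^+ & z\\ \hline
N_0 & (-1,\frac23) & (-1,\frac13) & (0,-y) & (\frac54,1) & (\frac32,1) & (0,2)\\
N_1 & (\frac32,1) & (\frac54,1) & (1,y) & (2,\frac13) & (2,\frac23) & (\frac74,1)
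\end{array}
$$
This is possible because the marks have the same cyclic order as in $\partial I^2$. For every $j\geq0$ we have $p^+_j=p^-_{j+1}$ and $q^+_j=q^-_{j+1}$. Each lower arc contains a mark $m_0(y)$, and each upper arc contains a mark $m_1(y)$. See Figure \ref{Figure}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.45]
\fill[black!10] (-1,-1)--(0,-1)--(0,1)--(1,1)--(1,0)--(4,0)--(4,1)--(2,1)--(2,2)--(-1,2)--cycle;
\draw[gray] (-1,-1)--(0,-1)--(0,1)--(2,1)--(2,2)--(-1,2)--cycle;
\foreach \x in {1,2,3} \draw[gray] (\x,0) rectangle +(1,1);
\draw[gray,dashed] (-2,0) rectangle (-1,1);
\draw[very thick,->] (0,0)--(4.5,0) node[right]{$P$};
\draw[thick] (.3,.45)--(1,.45)--(1,.75)--(.3,.75);
\draw[thick] (.08,.12)--(1,.12)--(1,.2)--(.08,.2);
\draw[thick] (0,-.45)--(.5,-.6)--(0,-.75);
\draw[thick] (0,-.12)--(.5,-.16)--(0,-.2);
\foreach \x/\y in {-1/.33,-1/.67,1.25/1,1.5/1,2/.33,2/.67,3/.33,3/.67,4/.33,4/.67}
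  \fill (\x,\y) circle (.03);
\node at (-.5,1.5) {$N_0$}; \node at (1.5,.5) {$N_1$};
\node at (2.5,.5) {$N_2$}; \node at (3.5,.5) {$N_3$};
\node at (-1.5,.5) {$R_\emptyset$};
\node at (.65,.6) {\small $J_n$}; \node at (.72,-.6) {\small $S_n$};
\end{tikzpicture}
\caption{The layout of $X'$. The tiles of the chain lie in the shaded disks and the tree lies in $R_\emptyset$. Only four arcs of $G$ are shown, not to scale.}\label{Figure}
\end{figure}

\medskip\noindent\textbf{The tree.}
A \textit{word} is a sequence of letters $a,b,c$ in which consecutive letters are different. Put $N_\emptyset=N_0$ and $R_\emptyset=[-2,-1]\times I$. By induction on the length $|w|$, we construct a tile $N_w$, a key $K_w$ and a disk $R_w$ for each nonempty finite word $w$.

Suppose $N_v$ and $R_v$ are given, with $p^-_v,q^-_v\in\partial R_v$. For each word $w=v\ell$, where $\ell$ is a letter, choose a disk $V_w\subseteq R_v$ whose boundary contains $p^-_v$ and $q^-_v$. We choose these disks to meet each other and $\partial R_v$ only in those two points. Inside $V_w$ place
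\begin{itemize}
\item a tile $N_w$ with $q^+_w=q^-_v$,
\item a key $K_w$ of type $\ell$ with first mark $p^+_w$ and second mark $p^-_v$.
\end{itemize}
We require that the disks of $N_w$ and $K_w$ meet each other only in $p^+_w$, and meet $\partial V_w$ only in $q^-_v$ and $p^-_v$ respectively. The boundary arc of the disk of $N_w$ which joins $p^-_w$ to $q^-_w$ and contains no other mark can be taken as small as we like. So we can choose a disk $R_w$ of diameter less than $2^{-|w|}$ in the interior of $V_w$, which meets the disk of $N_w$ exactly in this arc and misses the disk of $K_w$.

For an infinite word $\omega$, the disks $R_w$ with $w$ a prefix of $\omega$ intersect in one point $\xi_\omega$. These points form a Cantor set $Z$, disjoint from all pieces. Let $X'$ be the union of $P$, $G$, $Z$ and the pieces of the chain and the tree. It is closed in $\R^2$. From now on, the words tile, key and piece refer to those of $X'$.

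\medskip\noindent\textbf{The spiral.}
By Lemma \ref{Marks} there is a copy $K$ of $N$ in the closed upper half-plane which meets the real axis exactly in $\pm1$. By the Mayer--Vietoris sequence and Alexander duality, the complement of $K\cup(-K)$ has exactly two components. Let $\Omega$ be the bounded one. It is simply connected and $-\Omega=\Omega$. It contains $0$, because the identity has no continuous logarithm on $K\cup(-K)$. Its boundary $E$ is a nondegenerate continuum without arcs. Since $K\cup(-K)$ is nowhere dense, the unbounded component is dense in $\C-\overline\Omega$. Hence $\C-\overline\Omega$ is connected.

Let $\D$ be the open unit disk and $\Phi:\D\to\Omega$ a Riemann map with $\Phi(0)=0$. By uniqueness of the Riemann map, $\Phi$ is odd. On the half-strip $\Sigma=[2,\infty)\times I$ define
$$\psi(x,y)=(1-2^{-x-2y})e^{i\pi x}.$$
This map identifies $(x,1)$ with $(x+2,0)$ and is otherwise injective. The set $\D-\psi(\Sigma)$ is a Jordan domain containing $0$, bounded by $\psi([2,4]\times\{0\})\cup\psi(\{2\}\times I)$. Extend $\psi$ to the rectangle $[-3,2]\times[-3,3]$ by a homeomorphism onto the closure of this domain, agreeing with $\psi$ on $\{2\}\times I$ and chosen so that $0\notin\psi(X')$. Note that $X'$ lies in the union of $\Sigma$ and this rectangle, and meets the boundary of the rectangle only in $\{2\}\times I$. Finally, put
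$$\Psi=\Phi\circ\psi,\qquad X=\Psi(X')\cup E.$$

Since $\psi$ is a proper map to $\D$, the space $X$ is compact. Moreover $X-E$ is the quotient of $X'$ in which $z_j$ is identified with $j+\frac{11}4\in P$ for each $j\geq2$. We keep the names of points and subsets of $X'$ for their images in $X$, writing $\Psi$ only when complex coordinates matter. If $M$ is a piece, let $M^\circ$ be $M$ without its marks. This is the part of $X'$ in the interior of the disk of $M$, so $M^\circ$ is open in $X$.

\begin{lema}\label{Spiral}
As $x\to\infty$, the diameter of $\Psi(\{x\}\times I)$ tends to $0$, and $\Psi(x+1,y)+\Psi(x,y)\to0$ uniformly in $y\in I$. The closure of every tail of $P$ contains $E$, and $X$ is a one-dimensional continuum.
\begin{proof}
Koebe's one-quarter theorem gives $(1-|\zeta|)\,|\Phi'(\zeta)|\leq4\dist(\Phi(\zeta),E)$. Hence a radial segment between the radii $1-2^{-u}$ and $1-2^{-u-2}$ is mapped by $\Phi$ to a curve of length at most
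$$8\log 2\cdot\sup\{\dist(\Phi(\zeta),E):|\zeta|\geq1-2^{-u}\},$$
and this tends to $0$ as $u\to\infty$. Since $\Phi$ is odd, the first two assertions follow. Every point of $\Omega$ close to $E$ has the form $\Psi(x,y)$ with $x$ large, and so it is close to $\Psi(x,0)$. This proves the third assertion.

The union of the pieces is connected and meets $P$ and all the upper and lower arcs. Together these sets are dense in $X$, so $X$ is connected. By Baire's theorem $X$ has empty interior, so it is one-dimensional.
\end{proof}
\end{lema}

\begin{prop}\label{Cylinder}
The cylinder $X\times I$ does not have the fixed point property.
\begin{proof}
We extend the homotopy $g_t$ of Proposition \ref{GateHomotopy} to a homotopy $f_t:X\to X$ by the following rules.
\begin{enumerate}
\item[(a)] For $j\geq 0$, the tile $N_j$ is mapped canonically onto $N_{j+1}$.
\item[(b)] In the tree we delete the \textit{first} letter. That is, $N_{\ell v}$ is mapped canonically onto $N_v$, and $K_{\ell v}$ is mapped canonically onto $K_v$ if $v\neq\emptyset$. The key $K_\ell$ is mapped to the point $p^+_0$, and $f_t(\xi_{\ell\omega})=\xi_\omega$.
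\item[(c)] On $[\frac12,\infty)\subseteq P$ we put $f_t(\frac12)=1$, $f_t(1)=\frac52$ and $f_t(x)=x+1$ for $x\geq2$, and we interpolate linearly.
\item[(d)] On the upper arcs, $f_t(x,y)=\max\{0,f_t(x)-y\}\in P$.
\item[(e)] On $E$, $f_t(\zeta)=-\zeta$.
\end{enumerate}
These rules agree where they overlap. Indeed, $g_t$ sends $m_0(y)$ to $m_1(y)$ by admissibility, and (c) and (d) send $m_1(y)$ to $\frac52-y=m_2(y)$. For one-letter words, (a) and (b) agree because $q^+_0=q^-_1$ and $p^+_0=p^-_1$. For longer words, deleting the first letter preserves the gluing relations and the types of the keys. On $X'\cap\Sigma$ the map is the translation by $(1,0)$, which respects the identifications.

Continuity at $E$ follows from Lemma \ref{Spiral}. Continuity at $Z$ follows from $f_t(X'\cap R_{\ell v})\subseteq R_v$. Every other point has a neighborhood covered by $G$, $P$ and finitely many pieces. Thus $f_t$ is a homotopy.

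We claim that $f_t$ has no fixed points outside $G^-$. If $M$ is a piece, then $M$ and $f_t(M)$ can meet only in $p^+$ or $q^+$ of a tile $M$, and these points are moved. There are no fixed points in $Z$, since no infinite word is constant. On $[\frac12,\infty)$ we have $f_t(x)>x$. The upper arcs are mapped into $P$, and $0\notin E$. This proves the claim.

Therefore $\{(x,t):f_t(x)=x\}=F_-\cup F_+$. Take a map $\tau:X\times I\to I$ equal to $1$ on $F_-$ and to $0$ on $F_+$. Since $t<1$ on $F_-$ and $t>0$ on $F_+$, the map $(x,t)\mapsto(f_t(x),\tau(x,t))$ has no fixed points.
\end{proof}
\end{prop}

\section{Self-maps of $X$}\label{SecFPP}

In this section we prove that $X$ has the fixed point property. We partition $X$ into closed sets called \textit{blocks}: the continuum $Y=P\cup E$ is a block, each upper or lower arc is a block, and each remaining point is a block by itself.

\begin{lema}\label{Blocks}
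A subcontinuum of $X$ which misses $M^\circ$ for every piece $M$ is contained in a block. The nondegenerate path components of $X$ are $P$ and the upper and lower arcs.
\begin{proof}
The complement of the sets $M^\circ$ is the disjoint union of $Y$, the upper and lower arcs, the Cantor set $Z$ and countably many marks. The first assertion follows from Sierpi\'nski's theorem.

An arc cannot meet one of the open sets $M^\circ$, because pieces contain no arcs. So every arc lies in a block. A subcontinuum of $Y$ which meets both $P$ and $E$ contains a tail of $P$, and hence contains $E$. As $E$ is a nondegenerate continuum without arcs, every arc in $Y$ lies in $P$.
\end{proof}
\end{lema}

\begin{lema}\label{Dichotomy}
Let $M$ be a piece and $g:M\to X$ a map. Then either $g(M)$ is contained in a block, or $g$ is the canonical homeomorphism onto a piece.
\begin{proof}
Suppose $g(M)$ is not contained in a block. Then $g$ is not constant, and by Lemma \ref{Blocks} there is a piece $M'$ such that the open set $U=g^{-1}((M')^\circ)$ is nonempty.

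Let $x\in U$. Choose a closed ball $B\subseteq (M')^\circ$ of $X$, centered at $g(x)$, which does not contain $g(M)$. By boundary bumping, $g$ is not constant on the component $H$ of $x$ in $g^{-1}(B)$. Regard $M$ and $M'$ as subcontinua of the Cook continuum of Theorem \ref{Mack}. Then $g|_H$ must be the inclusion. So $M$ and $M'$ are copies of the same one of $N,K^a,K^b,K^c$, and $g(x)=\gamma(x)$, where $\gamma:M\to M'$ is canonical.

Thus $g=\gamma$ on $U$, and hence on $\overline U$. Since $\gamma(M^\circ)=(M')^\circ$, it follows that $U=\overline U\cap M^\circ$. By Lemma \ref{NoSeparation}, $M^\circ$ is connected and dense in $M$. Therefore $U=M^\circ$ and $g=\gamma$.
\end{proof}
\end{lema}

Given $g:X\to X$, we say that a piece is \textit{regular} if $g$ maps it canonically onto a piece. The marks $p^\pm$ of the tiles will be called \textit{$p$-points}, and the marks $q^\pm$ will be called \textit{$q$-points}. Each of these points is a block. No $p$-point is a $q$-point, and no key contains a $q$-point.

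\begin{lema}\label{AllOrNothing}
Let $g:X\to X$ be a map. Then either all tiles are regular, or $g(X)$ is contained in a block.
\begin{proof}
If one of $N_j,N_{j+1}$ is regular, then their two common points are sent to different blocks. By Lemma \ref{Dichotomy} the other tile is regular too.

Let $w=v\ell$, and suppose that exactly one of $N_v,N_w$ is regular. Their common point $q^-_v=q^+_w$ is then sent to a $q$-point, and the other tile is mapped entirely to this point. So one mark of $K_w$ is sent to a $p$-point and the other to a $q$-point. This contradicts both alternatives of Lemma \ref{Dichotomy} for $K_w$. We conclude that if one tile is regular, then all are.

Suppose no tile is regular. Each tile is mapped into a block, and any two tiles are joined by a finite sequence of intersecting tiles. So all tiles are mapped into the same block $\Gamma$. Both marks of any key are sent into $\Gamma$. Hence the key is not regular, and it is also mapped into $\Gamma$. The ray $P$ and the upper and lower arcs are path-connected and meet tiles, so they are mapped into $\Gamma$ by Lemma \ref{Blocks}. By density, $g(X)\subseteq\Gamma$.
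\end{proof}
\end{lema}

The block $Y$ does not have the fixed point property, so maps into $Y$ need a separate argument. This is where the marks $z_j$ are used.

\begin{lema}\label{IntoY}
Every map $g:X\to X$ with image in $Y$ has a fixed point.
\begin{proof}
By Lemma \ref{Blocks}, either $g(P)$ is a point of $E$ or $g(P)\subseteq P$. In the first case that point is fixed, since $E\subseteq\overline P$. So assume $g(P)\subseteq P$. It is enough to show that $g(P)$ lies in a bounded interval $[0,x_1]$ of $P$, for then $g$ maps this interval into itself.

Let $\lambda$ be a continuous logarithm of $\Psi$ on the contractible set $P\cup\Sigma\subseteq\R^2$. Since $\Phi(\zeta)/\zeta$ has a logarithm on $\D$,
\begin{equation}\label{Period}
\lambda(x+2,0)=\lambda(x,1)+2\pi i\qquad\text{for } x\geq2.
\end{equation}
Write $L(x)=\lambda(x,0)$ for $x\in P$. By Lemma \ref{Spiral}, $L(x+2)-L(x)\to2\pi i$. Thus $L$ is unbounded on every tail of $P$.

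We first show that $g(N_j)\subseteq P$ for $j\geq2$. Suppose instead that $g(N_j)$ meets $E$, and take $x_0\in N_j\cap P$. As $N_j$ is chainable, $g:N_j\to\C-\{0\}$ has a continuous logarithm $\nu$ with $\nu(x_0)=L(g(x_0))$. For $x\in P$ with $x>g(x_0)$, let $H_x$ be the component of $x_0$ in $N_j\cap g^{-1}([0,x])$. The interval $[0,x)$ is open in $Y$, so boundary bumping gives $x\in g(H_x)$. On the continuum $H_x$ we have $\nu=L\circ g$. Hence $|L(x)|\leq\max|\nu|$ for all large $x$, a contradiction.

Now extend $g:X\to\C-\{0\}$ to a map $\C\to\C$. The extension does not vanish near $E$. So for $R<1$ close to $1$, it does not vanish on the compact set
$$A=\overline\Omega-\Phi(\{|\zeta|<R\}).$$
Since $\C-\overline\Omega$ is connected, the complement of $A$ has one bounded component, which contains $0$. By Eilenberg's theorem there are $d\in\Z$ and a continuous $\varphi:A\to\C$ such that $g(\zeta)=\zeta^de^{\varphi(\zeta)}$ on $X\cap A$.

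Take $j$ so large that $\Psi$ maps the connected set $W=N_j\cup([j,\infty)\times\{0\})\subseteq\Sigma$ into $A$. We have $g\Psi(W)\subseteq P$. The function
$$L\circ g\circ\Psi-d\,\lambda-\varphi\circ\Psi$$
is continuous on $W$ and takes values in $2\pi i\Z$, so it is constant. The points $(j+\frac34,1)$ and $(j+\frac{11}4,0)$ of $W$ have the same image under $\Psi$, and (\ref{Period}) then gives $d=0$. Since $\varphi$ is bounded, $L$ is bounded on the interval $g([j,\infty))\subseteq P$. This interval is therefore bounded, and so is $g(P)$.
\end{proof}
\end{lema}

\begin{teo}\label{Main}
There is a one-dimensional plane continuum $X$ with the fixed point property such that $X\times I$ does not have the fixed point property.
\begin{proof}
By Lemma \ref{Spiral} and Proposition \ref{Cylinder}, it remains to show that every map $g:X\to X$ has a fixed point. This is clear if $g(X)$ is a point or lies in an arc, and it holds by Lemma \ref{IntoY} if $g(X)\subseteq Y$. By Lemma \ref{AllOrNothing} we may then assume that all tiles are regular.

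The mark $p^+$ of $g(N_0)$ is the mark $p^-$ of $g(N_1)$. For a nonempty word $w$, the point $p^+_w$ is not the mark $p^-$ of any tile. Hence $g(N_0)=N_k$ for some integer $k\geq0$.

If $k=0$, then $g$ is the identity on $N_0$.

If $k=1$, then $g(0,-y)=(1,y)$ for every $y\in Q$. Each lower arc contains such a point $(0,-y)$, and so it is mapped into the path component of $(1,y)$. By Lemma \ref{Blocks}, $g(S_n)\subseteq J_n$ and $g(S_{n,j})\subseteq C_{n,j}$ for all $n$ and all finite $j$. Taking closures, $g(G^-)\subseteq G$. So $g|_{G^-}$ is admissible, and it has a fixed point by Proposition \ref{GateFixed}.

Suppose $k\geq2$. We claim that $g(N_w)=N_{k-|w|}$ if $|w|\leq k$, and that $g(N_w)=N_{w'}$ if $|w|\geq k$, where $w'$ is obtained from $w$ by deleting its first $k$ letters. We argue by induction on $|w|$. Let $w=v\ell$. The mark $q^+$ of $g(N_w)$ is the mark $q^-$ of $g(N_v)$. If $g(N_v)=N_i$ for an integer $i\geq1$, this forces $g(N_w)=N_{i-1}$. Otherwise $g(N_v)=N_{v'}$, and then $g(N_w)=N_{v'\ell'}$ for some letter $\ell'$. In this case the marks of $K_w$ are sent to the distinct blocks $p^+_{v'\ell'}$ and $p^-_{v'}$, so $K_w$ is regular. Its image is $K_{v'\ell'}$, the only key containing $p^+_{v'\ell'}$. Comparing types gives $\ell'=\ell$, and the claim follows.

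By continuity, $g(\xi_\omega)=\xi_{\omega'}$ for every infinite word $\omega$, where again $\omega'$ is $\omega$ without its first $k$ letters. Let $\omega$ be the infinite repetition of $(ab)^{k/2}$ if $k$ is even, and of $(ab)^{(k-1)/2}c$ if $k$ is odd. Then $\omega$ is a word and $\omega'=\omega$. So $\xi_\omega$ is a fixed point of $g$.
\end{proof}
\end{teo}

\begin{coro}
If $T$ is a metric space containing an arc, then $X\times T$ does not have the fixed point property. In particular, this holds for $T=X$ and for every compact polyhedron $T$ of positive dimension.
\begin{proof}
An arc in $T$ is a retract of $T$ by Tietze's theorem. So $X\times T$ retracts onto a copy of $X\times I$, and retracts inherit the fixed point property.
\end{proof}
\end{coro}

\end{document}
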